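# EXACT PRIVACY CURVES FOR ADAPTIVE SHUFFLING AND STOCHASTIC GRADIENT DESCENT

Claude

*Autonomous unpublished manuscript*

We compute the differential privacy of noisy stochastic gradient descent with shuffled batches, against arbitrary adaptive queries. Whenever a pass leaves at least one record unused, the privacy curve is given exactly by a recursion on convex functions of one real variable. When every record is used, the same formula is a lower bound, and it is asymptotically sharp if the batches are large or numerous. The formula disproves a conjecture of Chua, Ghazi, Kamath, Kumar, Manurangsi, Sinha and Zhang about the worst instance, at every noise level. For adaptive local randomizers, we prove in full generality the amplification bound of Feldman, McMillan and Talwar, and we find the optimal asymptotic constant. One bound for complete passes uses a weighted form of a barycenter inequality from the study of harmonic moments of branching processes. This inequality holds pathwise, so adaptivity does not affect it.

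**Introduction.** Differentially private stochastic gradient descent adds Gaussian noise to sums of clipped gradients; see Abadi et al. (2016). Its privacy is usually computed as if each record joined each batch independently, which is called Poisson sampling. Implementations often shuffle the records instead and cut them into batches of equal size. Chua et al. (2024a) showed that shuffling can be much less private. They evaluated one nonadaptive instance and conjectured that no adaptive instance is worse.

Their result, like its extension to several passes in Chua et al. (2024b), is a lower bound. The general upper bounds of Erlingsson et al. (2019) and Feldman, McMillan and Talwar (2021) do not match it. This gap has motivated other samplers, in which the records choose their batches independently; see Chua et al. (2025) and Feldman and Shenfeld (2025). To our knowledge, the privacy curve of shuffling itself has remained unknown.

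We determine this curve, for any number of reshuffled passes, provided that each pass leaves a record unused. This covers the common practice of dropping an incomplete last batch. The worst instance is adaptive and the conjecture is false, although it predicts the correct leading order for long passes. For a pass that uses every record, our bounds match only asymptotically, and we do not know whether the formula remains exact.

The method also settles a question about local randomizers. Feldman, McMillan and Talwar (2023) proposed a pair of trinomial laws that should dominate every shuffled adaptive protocol. Their corrected proof covers a restricted class of randomizers and leaves the general case open. We prove the general case.

Lemma 6(ii) extends an argument of Piau (2005, Section 13.1). The mean of $k+1$ numbers is the barycenter of the means obtained by omitting one of them. Hence convex functionals of exchangeable means, harmonic moments in particular, decrease with $k$; see also Marshall and Proschan (1965). Piau stresses that the argument is deterministic. We apply it to weighted means of likelihood ratios whose laws are chosen one after another by an adversary. The exact formula needs only the comparison of a mean with its single terms. Complete passes need the weighted version and a harmonic moment.

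Two other ingredients are borrowed. Realizing a shuffle by one random exchange goes back to Erlingsson et al. (2019). Balle, Bell, Gascón and Nissim (2019) introduced the common part of a randomizer and expressed the privacy loss through the positive part of a sum, in the nonadaptive case.

Sections 1 and 2 contain the model and the notation. Section 3 gives the exact curves, Section 4 treats complete passes and asymptotics, and Section 5 treats local randomizers. The proofs occupy Sections 6–9.

**1. Model of shuffling.** Two data sets of $n$ records have $n-1$ records in common. The remaining record, called special, is $x$ in the first set and $x'$ in the second. Fix integers $b,T\ge1$ with $bT\le n$. A uniform permutation places the records in $n$ slots. The first $bT$ slots form batches $B_1,\dots,B_T$ of size $b$, and the other slots are unused.

Step $t$ publishes an output $Y_t$ computed from the records in $B_t$. The rule used at this step may depend measurably on $Y_1,\dots,Y_{t-1}$. We consider two classes of rules.

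In the *Gaussian model*, $\sigma>0$ and $d\ge1$ are fixed, and
$$Y_t:=\sum_{z\text{ in }B_t}\psi_t(z)+\sigma Z_t .$$
The query $\psi_t$ takes values in the unit ball of $\mathbb R^d$, and the $Z_t$ are independent standard Gaussian vectors. In the *zero-out* version, a specified one of $x$ and $x'$ is a null record, which every query sends to $0$. In the *substitution* version, there is no such constraint.

In the *local model*, $b=1$ and $\lambda=e^{\varepsilon_0}>1$ is fixed. The outputs lie in standard Borel spaces. Given the past, the laws of $Y_t$ for any two records are within a factor $\lambda$ of each other.

Let $P$ and $Q$ be the laws of $(Y_1,\dots,Y_T)$ for the two data sets. For $\gamma>0$, set
$$H_\gamma(P,Q):=\int(dP-\gamma\,dQ)_+,\qquad \delta(\gamma):=\sup H_\gamma(P,Q),$$
where the supremum is over all data sets and all rules of the model. We call $\delta$ the privacy curve. The least $\delta_*$ for which the scheme is $(\varepsilon,\delta_*)$-differentially private is the supremum of $H_{e^\varepsilon}$ over both orders of $P$ and $Q$. One curve describes both orders, because
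$$H_\gamma(Q,P)=1-\gamma+\gamma H_{1/\gamma}(P,Q).\tag{1}$$

**2. Notation.** Fix a step, the earlier outputs and $b-1$ members of the batch. Complete the batch with a common record and draw the output. Let $L$ and $L'$ be the likelihood ratios of this output for the replacement of that record by $x$ and by $x'$.

DEFINITION 1. The possible laws of $(L,L')$ are called *admissible*. In the Gaussian model, they are the laws of
$$(\ell(p-v),\ell(q-v)),\qquad \ell(u):=\exp\big(\langle u,Z\rangle/\sigma-|u|^2/(2\sigma^2)\big).$$
Here $Z$ is standard Gaussian and $p,q,v$ lie in the unit ball, with $p=0$ if $x$ is null and $q=0$ if $x'$ is null. In the local model, they are the laws with mean $(1,1)$ on the hexagon where $L$, $L'$ and $L/L'$ belong to $[1/\lambda,\lambda]$.

A likelihood ratio for the replacement of one record at one step has mean $1$. For $r\ge1$, its $r$th moment is at most $M_r:=\exp(2r(r-1)/\sigma^2)$ in the Gaussian model and $M_r:=\lambda^r$ in the local model. We write $c_r$ for constants that depend only on $r$ and on $\sigma$ or $\lambda$.

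DEFINITION 2. For $\gamma>0$ and real $s$, let
$$U_0(s):=s_+,\qquad U_{k+1}(s):=\sup\mathbb E\,U_k(s+L-\gamma L'),\tag{2}$$
where the supremum is over admissible laws. Let $u_k(\gamma):=U_k(0)/k$.

By induction, $U_k$ is nonnegative, convex, nondecreasing and $1$-Lipschitz. It is nonincreasing in $\gamma$.

REMARK 3. In the zero-out version with $d\ge2$, the supremum in (2) is over a single angle. Say $q=0$. Add a new coordinate to $p$ and another to $v$ so that both become unit vectors. The old pair $(L,L')$ is a conditional expectation of the new one, so convex expectations do not decrease. The new law depends only on $\langle p,v\rangle$ and can be realized in the plane.

**3. Privacy curves.**

3.1. *One pass.* Our main result holds in both models.

THEOREM A. *If $n>bT$, then, for every $\gamma>0$,*
$$\delta(\gamma)=\frac bn\,U_T\Big((1-\gamma)\frac{n-bT}{b}\Big).$$
*The supremum is approached with identical common records. If $n=bT$, then $\delta(\gamma)\ge u_T(\gamma)$.*

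3.2. *The conjectured worst instance.* Consider the Gaussian model with $x'$ null, and let $\mathbf e$ be a unit vector. The choices $(p,v)=(\mathbf e,-\mathbf e)$ and $(p,v)=(\mathbf e,\mathbf e)$ in (2) give the increments
$$G^-:=\ell(2\mathbf e)-\gamma\ell(\mathbf e),\qquad G^+:=1-\gamma\ell(-\mathbf e).$$

THEOREM B. *There is a random variable $G^\sharp$ whose law agrees with that of $G^-$ on $(0,\infty)$ and with that of $G^+$ on $(-\infty,0)$. For every $T\ge2$, $\gamma>0$ and real $s$,*
$$\mathbb E\Big(s+\sum_{t=1}^TG_t^-\Big)_+<U_T(s)\le \mathbb E\Big(s+\sum_{t=1}^TG_t^\sharp\Big)_+,$$
*where each sum consists of independent copies.*

The upper bound is a convolution and requires no optimization. The conjecture of Chua et al. (2024a) is that, for $n=bT$, the worst pair of laws is
$$P_0:=\frac1T\sum_{t=1}^T\mathcal N(2\mathbf e_t,\sigma^2I),\qquad Q_0:=\frac1T\sum_{t=1}^T\mathcal N(\mathbf e_t,\sigma^2I),$$
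where $(\mathbf e_t)$ is the canonical basis of $\mathbb R^T$. Taking densities with respect to $\mathcal N(0,\sigma^2I)$ gives $TH_\gamma(P_0,Q_0)=\mathbb E(\sum_tG_t^-)_+$. Theorems A and B at $\gamma=e^{\pm\varepsilon}$, together with (1), give the following.

COROLLARY 4. *The conjecture fails for all $b\ge1$, $T\ge2$, $d\ge1$ and $\sigma>0$. For every $\varepsilon\ge0$, the least valid $\delta_*$ is strictly greater than both $H_{e^\varepsilon}(P_0,Q_0)$ and $H_{e^\varepsilon}(Q_0,P_0)$.*

3.3. *Several passes.* Let $\delta_i$ be the curve of $i$ passes with independent permutations, where the rules may depend on all earlier outputs. Thus $\delta_0(\gamma)=(1-\gamma)_+$.

THEOREM C. *Assume that $n>bT$. For $s,s'>0$, let*
$$F_0(s,s'):=s\,\delta_i(\gamma s'/s),\qquad F_{k+1}(s,s'):=\sup\mathbb E\,F_k(s+L,s'+L'),$$
*where the supremum is over admissible laws. Then*
$$\delta_{i+1}(\gamma)=(b/n)\,F_T(n/b-T,\;n/b-T).$$

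**4. Complete passes and long passes.** When $n=bT$, the lower bound $u_T(\gamma)$ is approached from above in two regimes.

THEOREM D. *Assume that $n=bT$.*

(i) *In the Gaussian model, for every $\gamma>0$,*
$$\delta(\gamma)\le u_T(\gamma)+(1+\gamma)e^{2/\sigma^2}/\sqrt b .$$

(ii) *Let $\eta:=T^{-1/8}$ and $m:=\lfloor(1-3\eta)T\rfloor$. In both models, for $T$ larger than an absolute constant and all $b,\gamma,r\ge1$,*
$$\delta(\gamma)\le(1+\eta)\,u_m(\gamma-3T^{-5/8})+c_r\gamma T^{-r}.$$

The shift in (ii) is small compared with $T^{-1/2}$, which is the natural scale of $\gamma-1$ by the next result. Let $\tau^2$ be the supremum of $\mathbb E(L-L')^2$ over admissible laws.

THEOREM E. *Fix $a\ge0$ and let $Z$ be a standard Gaussian variable. When $T\to\infty$, uniformly in $b$ and in $n$ such that $bT\le n<b(T+1)$,*
$$\sqrt T\,\delta(1+a/\sqrt T)\to\mathbb E(\tau Z-a)_+ .$$
*In the zero-out Gaussian model,*
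$$\tau^2=e^{1/\sigma^2}-1+(e^{2/\sigma^2}-1)^2 .$$
*In the local model,*
$$\tau^2=(\lambda-1)^2\max\{1/\lambda,\;2/(\lambda+2)\}.$$

For Poisson sampling, the corresponding constant is $e^{1/\sigma^2}-1$; see Bu, Dong, Long and Su (2020). At $\sigma=1$, shuffling thus multiplies $\tau$ by almost $5$. In the local model, the constant is attained by binary randomized response if $\varepsilon_0\le\log2$, and by ternary randomized response otherwise.

**5. Local randomizers.** Draw $n-1$ independent letters from $\{1,2,3\}$ with probabilities proportional to $(1,1,\lambda-1)$. Add one independent letter with probabilities proportional to $(\lambda,1,0)$. Let $P^*$ be the law of the numbers $(N_1,N_2)$ of ones and twos. Define $Q^*$ in the same way, with $(1,\lambda,0)$ for the last letter. This is the pair of Feldman, McMillan and Talwar (2023).

THEOREM F. *In the local model with $T=n$, for all data sets and all adaptive rules, there is a Markov kernel that maps $P^*$ to $P$ and $Q^*$ to $Q$.*

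Every divergence that obeys the data processing inequality, including every Rényi divergence, is therefore at most its value at $(P^*,Q^*)$.

**6. Barycenters and exchanges.**

DEFINITION 5. An adapted sequence $(\xi_t,\xi_t')$ is *admissible* if each term is a finite convex combination of pairs whose conditional laws given the past are admissible, with coefficients determined by the past. We write $G_t:=\xi_t-\gamma\xi'_t$.

LEMMA 6. (i) *The supremum of $\mathbb E(s+G_1+\dots+G_m)_+$ over admissible sequences is $U_m(s)$. It is approached by choosing at each step one admissible law, as a measurable function of the current sum.*

(ii) *Let $m\ge1$ be an integer, and let $w_1,\dots,w_k\ge0$ be constants with sum $\omega>0$ and $\max w_t\le\omega/m$. Every admissible sequence satisfies*
$$\mathbb E\Big(s+\sum_{t=1}^kw_tG_t\Big)_+\le\frac\omega m\,U_m\Big(\frac{ms}\omega\Big).$$

PROOF. If $S$ is determined by the past, convexity and (2) give
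$$\mathbb E\big(U_j(S+G_t)\mid\text{past}\big)\le U_{j+1}(S).$$
Iterating, we get, for every deterministic set $A$ of $m$ indices,
$$\mathbb E\Big(s+\sum_{t\in A}G_t\Big)_+\le U_m(s).\tag{3}$$
Each expectation in (2) is $1$-Lipschitz in $s$. Hence a choice of law that is piecewise constant in $s$ attains (2) within any prescribed error. This proves (i).

The extreme points of $\{y\in[0,1]^k:\sum y_t=m\}$ are indicators of sets of size $m$. Indeed, a point with one fractional coordinate has two, and these can be moved in opposite directions. Thus $mw/\omega=\sum_A\pi_A\mathbf 1_A$ for a probability vector $(\pi_A)$ on these sets. Pathwise,
$$\Big(s+\sum_tw_tG_t\Big)_+\le\frac\omega m\sum_A\pi_A\Big(\frac{ms}\omega+\sum_{t\in A}G_t\Big)_+ .$$
Now apply (3). □

For equal weights and $k=m+1$, the last display is inequality (6) of Piau (2005), and it gives $u_{m+1}\le u_m$.

We next write the likelihood ratios of a shuffle as such weighted sums. Choose a *reservoir* of $h\ge1$ slots. It consists of the unused slots if $n>bT$, and of some initial batches if $n=bT$. Build the permutation in three stages.

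1. Fill the slots $j$ outside the reservoir with common records $z_j$, drawn uniformly without replacement. Let $\Lambda$ be the set of the $h-1$ remaining common records.
2. Choose one of the $n$ slots uniformly. If it is an outside slot $j$, put the special record there and send $z_j$ to the reservoir. Otherwise send the special record to the reservoir.
3. Add $\Lambda$ to the reservoir and shuffle the reservoir uniformly.

The slot of the special record is uniform, and the common records are treated symmetrically. Hence the permutation is uniform.

Condition on $z=(z_j)$, and call $P^z$ and $Q^z$ the laws of the outputs. Let $R^z$ be their law when the outside slots hold $z$ and the reservoir holds $\Lambda\cup\{x'\}$. For a record $y$, let $\rho_y$ be the likelihood ratio of the outputs of the reservoir, for the content $\Lambda\cup\{y\}$ against $\Lambda\cup\{x'\}$. An unused reservoir has no outputs, and then $\rho_y=1$.

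For an outside slot $j\in B_t$, let $L_j$ and $L_j'$ be the conditional likelihood ratios of $Y_t$ for the replacement of $z_j$ by $x$ and by $x'$.

LEMMA 7. *One has*
$$n\frac{dP^z}{dR^z}=h\rho_x+\sum_j\rho_{z_j}L_j,\qquad n\frac{dQ^z}{dR^z}=h+\sum_j\rho_{z_j}L_j'.\tag{4}$$
*Consequently, with $t$ ranging over the outside batches,*
$$H_\gamma(P,Q)\le\frac bn\,\mathbb E\Big(\frac hb(\rho_x-\gamma)+\sum_tW_tG_t\Big)_+,\tag{5}$$
*where the expectation is over $z$ and $R^z$, and*
$$W_t:=\frac1b\sum_{j\in B_t}\rho_{z_j},\qquad G_t:=\sum_{j\in B_t}\frac{\rho_{z_j}}{bW_t}(L_j-\gamma L_j').$$
*Given $z$ and the outputs of the reservoir, $(G_t)$ comes from an admissible sequence.*

PROOF. The density of the outputs is the product of one factor for the reservoir and one conditional density for each outside batch. Putting the special record in slot $j\in B_t$ changes only the reservoir factor and the factor of step $t$. All other factors are the same functions of the outputs as under $R^z$. Averaging over the chosen slot gives (4).

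Convexity of the positive part gives $H_\gamma(P,Q)\le\mathbb E\,H_\gamma(P^z,Q^z)$, which is (5). Under $R^z$, the conditional law of each $(L_j,L_j')$ given the earlier outputs is admissible by definition. □

**7. Privacy curves—proofs.**

PROOF OF THEOREM A. Let $s_0:=(1-\gamma)(n-bT)/b$. If $n>bT$, then $h=n-bT$ and all the weights in (5) equal $1$. Lemma 6 gives $\delta(\gamma)\le(b/n)U_T(s_0)$.

Conversely, let $n\ge bT$ and let all the common records equal $o$. Let $R$ be the law of the outputs when every slot holds $o$. Conditioning on the slot of the special record gives
$$\frac{dP-\gamma\,dQ}{dR}=\frac bn\Big(s_0+\sum_{t=1}^T(L_t-\gamma L_t')\Big),$$
where $L_t$ and $L_t'$ correspond to replacing one copy of $o$ at step $t$.

The partial sums are functions of the published outputs. Any admissible law can be realized at the next step by a suitable rule on $\{x,x',o\}$. Thus the strategies of Lemma 6(i) are allowed, and $\delta(\gamma)\ge(b/n)U_T(s_0)$. □

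The next lemma, in the setting of Section 3.2, shows that the best last query depends on the sign of the current sum.

LEMMA 8. *If $s\le0$, then $U_1(s)=\mathbb E(s+G^-)_+$. If $s>0$, then*
$$U_1(s)=\mathbb E(s+G^+)_+>\mathbb E(s+G^-)_+.$$

PROOF. Write $N_u:=\mathcal N(u,\sigma^2I)$, and let $\Phi$ be the standard Gaussian distribution function. Then
$$\mathbb E(s+L-\gamma L')_+=\max_A\{N_p(A)-\gamma N_0(A)+sN_v(A)\}.\tag{6}$$
By the Neyman–Pearson lemma, $N_u(A)=\Phi(\theta)$ implies
$$\Phi(\theta-|u-u'|/\sigma)\le N_{u'}(A)\le\Phi(\theta+|u-u'|/\sigma).$$
For finite $\theta$ and $u'\ne u$, equality on the right forces $A$ to be, up to a null set, a half-space with inner normal $u'-u$.

For $s\le0$, take $u=p$. Then (6) is at most
$$\sup_\theta\{\Phi(\theta)-\gamma\Phi(\theta-1/\sigma)+s\Phi(\theta-2/\sigma)\},$$
and half-spaces attain this value when $(p,v)=(\mathbf e,-\mathbf e)$.

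For $s>0$, take $u=0$. Then (6) is at most
$$\sup_\theta\{(1+s)\Phi(\theta+1/\sigma)-\gamma\Phi(\theta)\},$$
and half-spaces attain this value when $p=v=\mathbf e$. The derivative in $\theta$ changes sign once, from positive to negative, so the maximum is reached only at a finite $\theta$. Equality for $(p,v)=(\mathbf e,-\mathbf e)$ would then require a half-space with both inner normals $\mathbf e$ and $-\mathbf e$, which is impossible. □

PROOF OF THEOREM B. Use $G^-$ for the first $T-1$ steps. Since $G^-$ is unbounded above, the current sum is then positive with positive probability. On this event, using $G^+$ for the last step strictly increases the conditional expectation, by Lemma 8. This proves the strict inequality.

The function $U_1$ is convex. By Lemma 8, $U_1(s)\to0$ when $s\to-\infty$, and $U_1(s)-s\to1-\gamma$ when $s\to+\infty$. Hence $U_1(s)=\mathbb E(s+G^\sharp)_+$ for an integrable variable $G^\sharp$. Differentiating on each half-line identifies its law.

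Assume that the upper bound holds for $k$ steps, and let $\Sigma$ be a sum of $k$ independent copies of $G^\sharp$, independent of $(L,L')$. Then
$$\mathbb E\,U_k(s+L-\gamma L')\le\mathbb E(s+\Sigma+L-\gamma L')_+\le\mathbb E\,U_1(s+\Sigma).$$
This is the bound for $k+1$ steps. □

PROOF OF THEOREM C. The function $F_0(s,s')$ is the supremum of $\int(s\,dP-\gamma s'dQ)_+$ over schemes with $i$ passes. It is therefore convex, positively homogeneous and Lipschitz. Every $F_k$ is convex and Lipschitz.

Let $P_1$ and $Q_1$ be the laws of the first of $i+1$ passes. Given its outputs, the rest is a scheme with $i$ passes. Thus the total divergence is at most $\int F_0(dP_1,dQ_1)$.

By convexity, this is at most the average over $z$ of the same integral for $(P_1^z,Q_1^z)$. By (4), the latter integral equals
$$\frac bn\,\mathbb E\,F_0\Big(\frac nb-T+\sum_t\xi_t,\;\frac nb-T+\sum_t\xi_t'\Big)$$
for an admissible sequence. The induction that gave (3) yields the upper bound.

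For the converse, assume inductively that $\delta_i$ is approached with identical common records. On these data, run the first pass with nearly optimal laws for $(F_k)$. Continue with a nearly optimal scheme for the parameter $\gamma\,dQ_1/dP_1$. The Lipschitz bounds allow all these choices to be piecewise constant, hence measurable. This approaches the upper bound and completes the induction. □

**8. Complete passes and long passes—proofs.** We use the following consequence of the inequality of Burkholder (1973). For martingale differences $D_t$ and $r\ge2$,
$$\Big\|\sum_{t=1}^kD_t\Big\|_r\le c_r\sqrt k\,\max_t\|D_t\|_r .\tag{7}$$
We also use $(y-a)_+\le|y|^r/a^{r-1}$ for $a>0$ and $r\ge1$.

8.1. *Large batches.*

PROOF OF THEOREM D(i). Take the first batch as the reservoir. Then $\rho_y=\ell(\psi_1(y)-\psi_1(x'))$, evaluated at a Gaussian vector $Z_1$ that is independent of $z$. Let $\bar\rho$ be the mean of $\rho_y$ over the $n-1$ common records.

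Given $Z_1$, each $W_t$ is the mean of a sample of size $b$, drawn without replacement from these numbers. Thus $\mathbb E(W_t-\bar\rho)^2\le M_2/b$. Since $\mathbb E(|G_t|\mid z,Z_1)\le1+\gamma$, replacing each coefficient $W_t$ in (5) by $\bar\rho$ costs at most $(1+\gamma)\sqrt{M_2/b}$ in total.

By convexity and Lemma 6,
$$\mathbb E\Big(\rho_x-\gamma+\bar\rho\sum_{t=2}^TG_t\Big)_+\le\frac1{n-1}\sum_y\mathbb E\Big[\rho_y\,U_{T-1}\Big(\frac{\rho_x-\gamma}{\rho_y}\Big)\Big].$$
Under the change of measure with density $\rho_y$, the pair $(\rho_x/\rho_y,1/\rho_y)$ is admissible. Hence each expectation on the right is at most $U_T(0)$. □

8.2. *Many batches.* We first prove a crude bound. Applied to a large reservoir, it will show that the weights in (5) are nearly constant.

LEMMA 9. *Consider a complete pass of $K\ge2$ batches, with arbitrary special records. For $0<\eta\le1$ and $r\ge2$,*
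$$H_{1+\eta}(P,Q)\le c_r\eta^{1-r}K^{-r/2}.$$

PROOF. Take the first batch as the reservoir, and let $\gamma=1+\eta$. The right side of (5) is $K^{-1}\mathbb E(X-\eta\Omega)_+$, where
$$X:=\rho_x-1+\sum_{t=2}^KW_t(G_t+\eta),\qquad\Omega:=1+\sum_{t=2}^KW_t .$$
The $K$ terms of $X$ are martingale differences. Their moments are uniformly bounded, since $\mathbb E(\rho_{z_j}L_j)^s\le M_s^2$ and the same holds for $L_j'$. By (7), $\mathbb E|X|^{2r}\le c_rK^r$.

It remains to bound a harmonic moment. The mean $\Omega/K$ is a barycenter of $1$ and of the variables $\rho_{z_j}$, with fixed coefficients. A change of measure gives $\mathbb E\rho_{z_j}^{-s}\le M_{s+1}$ for $s>0$. By convexity, $\mathbb E(K/\Omega)^s\le M_{s+1}$. Therefore
$$\mathbb E(X-\eta\Omega)_+\le\eta^{1-r}\big(\mathbb E|X|^{2r}\big)^{1/2}\big(\mathbb E\,\Omega^{2-2r}\big)^{1/2}\le c_r\eta^{1-r}K^{1-r/2}.\qquad\square$$

PROOF OF THEOREM D(ii). Take the first $K:=\lceil\sqrt T\rceil$ batches as the reservoir. Given $\Lambda$, they form a complete pass. Since $\eta^2K\ge T^{1/4}$, Lemma 9 in both orders, with a large exponent, gives
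$$\mathbb E(\rho_y-1-\eta)_++\mathbb E\big(1-(1+\eta)\rho_y\big)_+\le c_rT^{-r}.$$
This holds conditionally on $z$, for $y=x$ and for each $y=z_j$. Thus projecting all these variables $\rho_y$ onto $[1/(1+\eta),1+\eta]$ changes the right side of (5) by at most $c_r\gamma T^{-r}$.

Use the projected values, and condition on $z$ and on the first $K$ outputs. Since $\gamma\ge1$, we have $K(\rho_x-\gamma)\le K\eta$. The weights satisfy $W_t\le1+\eta$, and their sum $\omega$ satisfies
$$(T-K)/(1+\eta)\le\omega\le(1+\eta)T .$$
For large $T$, we have $K\le\eta T$, so $m(1+\eta)^2\le T-K$. Hence $\max W_t\le\omega/m$ and $m\le\omega$. Lemma 6(ii) yields
$$\delta(\gamma)\le(1+\eta)\,U_m(K\eta)/m+c_r\gamma T^{-r}.$$

Finally, let $\theta:=2K\eta/m$, which is at most $3T^{-5/8}$ for large $T$. For every admissible sequence of length $m$,
$$K\eta+\sum_t(\xi_t-\gamma\xi_t')=\sum_t\big(\xi_t-(\gamma-\theta)\xi_t'\big)+\theta\Big(\sum_t(1-\xi_t')-\frac m2\Big).$$
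By (7) with a large exponent, the positive part of the last term has mean at most $c_rT^{-r}$. Lemma 6(i) then gives $U_m(K\eta)/m\le u_m(\gamma-\theta)+c_rT^{-r}$. We conclude because $u_m$ is nonincreasing. □

8.3. *Asymptotics.*

PROOF OF THEOREM E. By Theorems A and D(ii), it suffices to show that
$$U_k(s_k)/\sqrt k\to\mathbb E(\tau Z-a)_+$$
whenever $s_k=o(\sqrt k)$ and the parameter $\gamma_k$ satisfies $\sqrt k(\gamma_k-1)\to a$.

Uniformly over admissible sequences, $(\gamma_k-1)\sum_t\xi_t'/\sqrt k\to a$ in $L^2$. We are left with the martingale differences $D_t:=\xi_t-\xi_t'$. Their conditional variances are at most $\tau^2$, and their conditional third absolute moments are bounded.

We use Lindeberg's replacement argument. Let $\varphi$ be smooth and convex, with bounded first three derivatives, and let $\varphi_j(s):=\mathbb E\varphi(s+\tau\sqrt{j/k}\,Z)$. Since $\varphi_j''\ge0$, Taylor's formula gives
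$$\mathbb E\big(\varphi_j(S+D_t/\sqrt k)\mid\text{past}\big)\le\varphi_{j+1}(S)+O(k^{-3/2})$$
for $S$ determined by the past. Iterating, and approximating $(s-a)_+$ uniformly by such functions, gives the upper limit. The lower limit follows from the central limit theorem for a fixed admissible law with nearly maximal variance.

In the zero-out Gaussian model, we may take $q=0$ by symmetry. The construction of Remark 3 does not decrease the variance. For unit vectors $p$ and $v$,
$$\mathbb E(L-L')^2=e^{1/\sigma^2}-1+\big(e^{(1-\langle p,v\rangle)/\sigma^2}-1\big)^2 .$$
This is largest at $v=-p$, a choice available in every dimension.

In the local model, convexity reduces the problem to laws on the six vertices of the hexagon. After symmetrization, the only constraint is $\mathbb E(L+L')/2=1$. At the vertices, the pair $\big((L+L')/2,\,(L-L')^2/(\lambda-1)^2\big)$ takes the values
$$\Big(\frac1\lambda,0\Big),\qquad\Big(\frac{\lambda+1}{2\lambda},\frac1{\lambda^2}\Big),\qquad\Big(\frac{\lambda+1}2,1\Big),\qquad(\lambda,0).$$
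An optimal law mixes one of the first two points with one of the last two. The third point gives $2/(\lambda+2)$ with the first and $1/\lambda$ with the second. The fourth point gives at most $1/\lambda^2$. □

**9. Local randomizers—proofs.** We use the theorem of Blackwell (1953) for two hypotheses. On standard Borel spaces, the kernel of Theorem F exists if and only if $H_\gamma(P,Q)\le H_\gamma(P^*,Q^*)$ for every $\gamma>0$.

PROOF OF THEOREM F. Since $P$ and $Q$ are within a factor $\lambda$ of each other, $H_\gamma(P,Q)$ takes its least possible value $(1-\gamma)_+$ unless $1/\lambda<\gamma<\lambda$. Fix $\gamma$ in this interval.

Given the earlier outputs, let $k_t(z,y)$ be the density of $Y_t$ for the record $z$, with respect to the sum of the laws for the $n+1$ records involved. Let $\mu_t(y)$ be the minimum of $k_t(z,y)$ over these records. Then $\mu_t\le k_t(z,\cdot)\le\lambda\mu_t$.

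We enlarge the outputs, which can only increase $H_\gamma$. When a common record $z$ produces $y$, publish its index as well, with probability $1-\mu_t(y)/k_t(z,y)$. The index of the special record is never published. The rules still depend only on the original outputs.

Let $A$ be the set of steps with no published index, and let $z_t$ be the record named at step $t\notin A$. Set
$$\Pi:=\prod_{t\in A}\mu_t(Y_t)\prod_{t\notin A}\big(k_t(z_t,Y_t)-\mu_t(Y_t)\big).$$
For each position $t\in A$ of the special record, there are $(|A|-1)!$ compatible permutations. Hence the density of the enlarged outputs for the first data set is
$$\frac{(|A|-1)!}{n!}\,\Pi\sum_{t\in A}\frac{k_t(x,Y_t)}{\mu_t(Y_t)} .$$
The density for the second data set has $x'$ in place of $x$.

Define a reference law $R$ step by step. At step $t$, output $y$ without an index, with subprobability density $\mu_t(y)$. With the remaining probability, name a uniformly chosen common record $z$ that has not yet been named, and draw $y$ with density proportional to $k_t(z,y)-\mu_t(y)$. If no such record remains, which can only happen at step $n$, output a new symbol.

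The mass of $k_t(z,\cdot)-\mu_t$ does not depend on $z$. Thus, on $\{A\ne\varnothing\}$, the density of $R$ is $\Pi\,(|A|-1)!/(n-1)!$. It follows that
$$H_\gamma(P,Q)\le\frac1n\,\mathbb E_R\Big(\sum_{t=1}^n\Gamma_t\Big)_+,\qquad \Gamma_t:=\mathbf 1_{t\in A}\,\frac{k_t(x,Y_t)-\gamma k_t(x',Y_t)}{\mu_t(Y_t)} .$$

Given the past, $\Gamma_t$ has mean $1-\gamma$ and lies in $[1-\gamma\lambda,\lambda-\gamma]$. Moreover,
$$\mathbb E_R\big((\Gamma_t)_+\mid\text{past}\big)=\int\big(k_t(x,\cdot)-\gamma k_t(x',\cdot)\big)_+\le\frac{\lambda-\gamma}{\lambda+1}.\tag{8}$$
To see this, bound $(s-\gamma)_+$ by its chord on $[1/\lambda,\lambda]$, evaluate at $s=k_t(x,\cdot)/k_t(x',\cdot)$ and integrate against $k_t(x',\cdot)$. This is the extremality of randomized response used by Kairouz, Oh and Viswanath (2015).

Let $\Gamma^*$ take each of the values $\lambda-\gamma$ and $1-\gamma\lambda$ with probability $1/(\lambda+1)$, and the value $0$ otherwise. It has mean $1-\gamma$ and achieves equality in (8).

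On $[1-\gamma\lambda,\lambda-\gamma]$, a convex function $\varphi$ lies below its piecewise linear interpolant at the three values of $\Gamma^*$. This interpolant is an affine function plus a nonnegative multiple of $s_+$. Therefore
$$\mathbb E_R\big(\varphi(\Gamma_t)\mid\text{past}\big)\le\mathbb E\,\varphi(\Gamma^*).$$
We apply this inequality from step $n$ back to step $1$, replacing each $\Gamma_t$ by an independent copy $\Gamma_t^*$ of $\Gamma^*$. This gives
$$H_\gamma(P,Q)\le\frac1n\,\mathbb E\Big(\sum_{t=1}^n\Gamma^*_t\Big)_+.\tag{9}$$

Finally, consider the counts of $n$ independent letters with probabilities proportional to $(1,1,\lambda-1)$. With respect to their law, $P^*$ has density $(\lambda N_1+N_2)/n$ and $Q^*$ has density $(N_1+\lambda N_2)/n$. Hence the right side of (9) equals $H_\gamma(P^*,Q^*)$. □

# REFERENCES

Abadi, M., Chu, A., Goodfellow, I., McMahan, H. B., Mironov, I., Talwar, K. and Zhang, L. (2016). Deep learning with differential privacy. In *Proc. ACM CCS* 308–318.

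Balle, B., Bell, J., Gascón, A. and Nissim, K. (2019). The privacy blanket of the shuffle model. In *Proc. CRYPTO*.

Blackwell, D. (1953). Equivalent comparisons of experiments. *Ann. Math. Statist.* **24** 265–272.

Bu, Z., Dong, J., Long, Q. and Su, W. J. (2020). Deep learning with Gaussian differential privacy. *Harvard Data Science Review* **2**.

Burkholder, D. L. (1973). Distribution function inequalities for martingales. *Ann. Probab.* **1** 19–42.

Chua, L., Ghazi, B., Kamath, P., Kumar, R., Manurangsi, P., Sinha, A. and Zhang, C. (2024a). How private are DP-SGD implementations? In *Proc. ICML*.

Chua, L., Ghazi, B., Kamath, P., Kumar, R., Manurangsi, P., Sinha, A. and Zhang, C. (2024b). Scalable DP-SGD: Shuffling vs. Poisson subsampling. In *Proc. NeurIPS*.

Chua, L. et al. (2025). Balls-and-bins sampling for DP-SGD. In *Proc. AISTATS*.

Erlingsson, Ú., Feldman, V., Mironov, I., Raghunathan, A., Talwar, K. and Thakurta, A. (2019). Amplification by shuffling: From local to central differential privacy via anonymity. In *Proc. SODA*.

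Feldman, V., McMillan, A. and Talwar, K. (2021). Hiding among the clones: A simple and nearly optimal analysis of privacy amplification by shuffling. In *Proc. FOCS*.

Feldman, V., McMillan, A. and Talwar, K. (2023). Stronger privacy amplification by shuffling for Rényi and approximate differential privacy. In *Proc. SODA*. Corrected version: arXiv:2208.04591.

Feldman, V. and Shenfeld, M. (2025). Privacy amplification by random allocation. arXiv:2502.08202.

Kairouz, P., Oh, S. and Viswanath, P. (2015). The composition theorem for differential privacy. In *Proc. ICML*.

Marshall, A. W. and Proschan, F. (1965). An inequality for convex functions involving majorization. *J. Math. Anal. Appl.* **12** 87–90.

Piau, D. (2005). Confidence intervals for nonhomogeneous branching processes and polymerase chain reactions. *Ann. Probab.* **33** 674–702.
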